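\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\title{Closed Forms for the Genus Expansion in Every Valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ercolani found the closed form of the generating function $e_g$ for regular maps of genus $g$ and even valence. We extend his theorem to all valences $j\ge3$ by a single formula whose coefficients are polynomials in $j$. For odd $j$ we find all the poles of $e_g$, show that each has order exactly $5g-5$, and compute its leading coefficient. As an application we obtain the asymptotic number of maps of any fixed genus with a prescribed sequence of bounded valences, odd ones included. This proves the growth law in a recent conjecture of Barhoumi, Gharakhloo and Hayford, disproves the conjectured constants, and supplies the correct ones.
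\end{abstract}

\section{Introduction}

The subject of this paper is the enumeration of \emph{$g$-maps}: connected graphs drawn on the closed oriented surface of genus $g$ so that every face is a disc. Bessis, Itzykson and Zuber \cite{BIZ} identified the generating functions for these objects with the coefficients in the large $n$ expansion of the free energy of an $n\times n$ Hermitian random matrix. They also predicted the form of these functions for four-valent maps. The expansion was established rigorously in \cite{EM}. Ercolani \cite{Er} then proved the prediction, extended it to all even valences, and left the analogue for odd valence open.

When all valences are even, the limiting spectrum is symmetric and one function describes both of its edges. An odd valence lets the two edges move independently. The explicit results of recent years \cite{ELT,GL,GXYZ,BGH} are confined to even valences and to valence three. Our aim is to remove this restriction. The method is to write the free energy in terms of the Taylor coefficients of the spectral density at the two edges, and to compute these coefficients from a first order differential equation in which the valence is only a parameter.

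\section{Background and Results}

For the potential
\[
V(\lambda)=\frac12\lambda^2+\sum_{k=1}^d\frac{t_k}{k}\lambda^k,\qquad s_k=-t_k,
\]
with 't~Hooft parameter $1$, the genus $g$ coefficient of the free energy is
\begin{equation}\label{eg}
e_g=\sum_{g\text{-maps }\Sigma}\frac1{|\mathrm{Aut}\,\Sigma|}\prod_{\text{vertices }v}s_{\deg v}.
\end{equation}
The series converges for small $s$. In the \emph{$j$-regular case} only $s=s_j$ is nonzero. Write
\[
\av{F(q)}=\frac1\pi\int_{-2}^2\frac{F(q)\,dq}{\sqrt{4-q^2}}=[\zeta^0]F(\zeta+\zeta^{-1}).
\]
The equilibrium measure is supported on $[h-2\gamma,h+2\gamma]$. Here $h$ and $\gamma$ are the power series in $s$, with constant terms $0$ and $1$, that solve the \emph{string equations}
\begin{equation}\label{string}
\av{\phi(q)}=0,\qquad\av{q\,\phi(q)}=2,\qquad\text{where }\ \phi(p)=\gamma V'(h+\gamma p).
\end{equation}
We put $z=\gamma^2$, which is the $z_0$ of \cite{Er}, and $\xi=h/\gamma$, $y=\xi^2$. If $V$ is even then $\xi=0$.

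Two sequences of constants will appear. The number of rooted $g$-maps with $n$ edges is asymptotic to $\ft_g\,n^{5(g-1)/2}12^n$ with $\ft_g>0$ \cite{BC}. One has $\ft_0=2/\sqrt\pi$, $\ft_1=1/24$ and $\ft_2=7/(4320\sqrt\pi)$, and the sequence is determined by a recursion of Painlev\'e~I type \cite{BGR}. For $g\ge2$, with $B_{2g}$ the Bernoulli number, set
\[
\beta_g=\ft_g\,\Gamma\Big(\frac{5g-5}2\Big)>0,\qquad C^{(g)}=-\frac{B_{2g}}{2g(2g-2)}\ne0 .
\]

The main theorem of \cite{Er} states that for $j=2\nu\ge4$ and $g\ge2$,
\begin{equation}\label{even}
e_g=C^{(g)}+\sum_{\ell=0}^{3g-3}\frac{c_\ell^{(g)}(\nu)}{(\nu-(\nu-1)z)^{2g-2+\ell}},\qquad c^{(g)}_{3g-3}(\nu)\neq0 .
\end{equation}
(There $C^{(g)}$ is given by a recursion.) It also bounds from below the order of vanishing at $z=1$. Gharakhloo and Latimer \cite{GL} conjectured that the $c^{(g)}_\ell$ are polynomials in $\nu$, and Garcia-Failde, Xu, Yang and Zagier \cite{GXYZ} proved this using the Hodge--GUE correspondence. For $j=3$ an analogue of \eqref{even} is due to Eynard \cite{Ey}; see also \cite{GXYZ}. Our first result covers all valences at once.

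\begin{thm}\label{A}
For each $g\ge2$ there are polynomials $c^{(g)}_{a,b}\in\mathbb Q[j,\xi]$ such that, for every valence $j\ge3$, even or odd,
\begin{equation}\label{uniform}
e_g=C^{(g)}+\frac1{(4-\xi^2)^{g-1}}\sum_{\substack{a,b\ge0\\2g-2\le a+b\le5g-5}}c^{(g)}_{a,b}(j,\xi)\,\frac{Z^{a+b-2g+2}}{D_+^{\,a}\,D_-^{\,b}},
\end{equation}
where $Z=(j-2)z$ and $D_\pm=j-(1\pm\xi)Z$. They satisfy
\[
c^{(g)}_{a,b}(j,-\xi)=c^{(g)}_{b,a}(j,\xi),\qquad
\deg_jc^{(g)}_{a,b}\le5g-5-a-b,\qquad\deg_\xi c^{(g)}_{a,b}\le a+b+2g-2 .
\]
For $j=2\nu$, \eqref{uniform} reduces to \eqref{even}, with $c_\ell^{(g)}$ a polynomial of degree at most $3g-3$ divisible by $\nu^\ell$, and $c^{(g)}_{3g-3}=\beta_g(16\nu^3)^{g-1}$.
\end{thm}

For odd $j$ we can say exactly what survives cancellation in \eqref{uniform}. For $k\geq1$ define polynomials in $\xi$ by
\begin{gather*}
S_k=\av{(\xi+q)^{k-1}},\qquad R_k=\av{\tfrac q2(\xi+q)^{k-1}},\\
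U_k=S_k+R_k=\sum_{i=0}^{k-1}\binom{k-1}i\binom{k-1-i}{\lfloor(k-1-i)/2\rfloor}\xi^i,\\
T_k=S_k-\xi R_k,\qquad\Lambda_k=S_k-\xi U_k',\qquad Y_k=\tfrac12\big((k-2)U_k'+(2-\xi)U_k''\big).
\end{gather*}
If $j=2\nu+1$, then $S_j$, $T_j$ and $\Pi_j=\Lambda_j(\xi)\Lambda_j(-\xi)$ are polynomials in $y$, of degrees $\nu$, $\nu$ and $2\nu$. The string equations give $z=S_j/T_j$ and $s^2=yT_j^{\,j-2}/S_j^{\,j}$.

\begin{thm}\label{B}
Let $j=2\nu+1\ge3$ and $g\ge2$. Then
\begin{equation}\label{odd}
e_g=C^{(g)}+\frac{T_j^{\,2g-2}\,N_{g,j}(y)}{\Pi_j^{\,5g-5}},
\end{equation}
where $N_{g,j}\in\mathbb Q[y]$ has degree exactly $8\nu(g-1)$. Moreover:
\begin{enumerate}[(i)]
\item $\Pi_j$ has $2\nu$ distinct zeros $y=\xi_0^2$, one for each zero $\xi_0$ of $\Lambda_j$. Each is a pole of $e_g$ of order exactly $5g-5$, and
\begin{equation}\label{top}
\lim_{\xi\to\xi_0}(\xi_0-\xi)^{5g-5}e_g=\frac{\beta_g}2\left(\frac{(2-\xi_0)^5(1+\xi_0)^2(2+\xi_0)^2}{4j^2(4+\xi_0)^2}\right)^{g-1}.
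\end{equation}
\item $e_g$ vanishes at $y=0$ to order exactly $\lceil(2g-1)/(j-2)\rceil$.
\item $e_g$ vanishes at $y=\infty$ to order at least $2g-1$.
\end{enumerate}
\end{thm}

The closest earlier work is that of Ercolani and Waters \cite{EW}. The variable $y$, the use of $S_j$ and $R_j$, and the parametrization of $s^2$ are theirs. They proved that $e_g$ is rational in $y$ with poles confined to an explicit locus, and they derived Painlev\'e~I asymptotics for regular maps of odd valence. Theorem~\ref{B} adds, for all odd $j$, the constant term, the factor $T_j^{2g-2}$, the degree, and the order and leading coefficient at every complex pole. Section 10.4 of \cite{EW} contains a conjecture on the divisor of $e_g$. Theorem~\ref{B} concerns the same question, but we have not compared the two clause by clause and make no claim about that conjecture as worded.

Our last result allows several valences. Let $K$ be a finite set of positive integers, at least one of them odd. For $\mathbf n=(n_k)_{k\in K}$, the number of labelled $g$-maps with $n_k$ vertices of valence $k$ is
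\[
\mathcal N_g(\mathbf n)=\Big(\prod_kn_k!\,k^{n_k}\Big)[s^{\mathbf n}]e_g .
\]
For a probability vector $\alpha$ on $K$ put $\fe=\frac12\sum k\alpha_k$ and $\fz=\frac14\sum k^2\alpha_k$. Let $\mathcal A$ be the set of such vectors with all $\alpha_k>0$ and $\fe>1$. Put $L_k=\Lambda_k/U_k$. We show in Lemma~\ref{root} that for $\alpha\in\mathcal A$ the equation
\begin{equation}\label{xialpha}
\sum_k\alpha_kL_k(\xi)=0
\end{equation}
has a unique positive root. Evaluating everything at that root, define
\begin{gather*}
\Omega=\sum_k\alpha_k\log(kU_k)+\fe\log\frac{\fe}{1+\xi}-(\fe-1)\log(\fe-1),\\
\Upsilon=\sum_k\alpha_k\frac{Y_k}{U_k},\qquad\Theta=4(\fe-1)^4\,\Upsilon,\qquad\chi=-2(1+\xi)\sum_k\alpha_kL_k',\\
\Delta=\frac{(\fz-\fe)\big(\chi+\sum_k\alpha_kL_k^2\big)-\frac14\big(\sum_kk\alpha_kL_k\big)^2}{\fe(\fe-1)\chi}.
\end{gather*}

\begin{thm}\label{C}
Fix $g\ge0$. Let $m=\sum n_k\to\infty$ with $\sum kn_k$ even and with $\alpha=\mathbf n/m$ in a compact subset of $\mathcal A$. Then $\Theta,\Delta>0$ and, uniformly,
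\begin{equation}\label{asym}
\mathcal N_g(\mathbf n)=\ft_g\,\sqrt\Delta\;\Theta^{(g-1)/2}\,m^{(5g-7)/2}\,m!\;e^{m\Omega}\,\big(1+O(m^{-1/2})\big).
\end{equation}
\end{thm}

When all valences are even, Barhoumi, Gharakhloo and Hayford \cite{BGH} proved a formula of the shape \eqref{asym} with
\begin{equation}\label{BGH}
\Theta=8(\fe-1)^4(\fz-\fe),\qquad\Delta=\frac{\fz-\fe}{\fe(\fe-1)} .
\end{equation}
Their Conjecture~1 asserts that it persists, with these constants and some $\Omega$, when odd valences are present. Theorem~\ref{C} confirms the shape and identifies $\Omega$. It also shows that the constants \eqref{BGH} do not persist; see Section~\ref{counter}. For planar maps with restricted valences, a central limit theorem for the valence counts is in \cite{CDK}.

Section~\ref{sec3} expresses $e_g$ through the equilibrium measure, and Section~\ref{sec4} studies the polynomials defined above. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec5}, \ref{sec6} and \ref{sec7}.

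\section{The Role of the Equilibrium Measure and its Edges}\label{sec3}

In the variable $p=(\lambda-h)/\gamma$ the equilibrium measure is $\frac1{2\pi}M(p)\sqrt{4-p^2}\,dp$, where
\[
M(p)=\av{\frac{\phi(p)-\phi(q)}{p-q}} .
\]
Since $\av{(p-q)^{-1}}=(p^2-4)^{-1/2}$, the string equations give
\begin{equation}\label{infty}
M(p)\sqrt{p^2-4}=\phi(p)-\frac2p+O(p^{-2}),\qquad p\to\infty .
\end{equation}
The \emph{edge coefficients} $M_\pm$ and $\mu_{\pm,k}$ are defined by
\[
M\big(\pm(2+\epsilon)\big)=M_\pm\Big(1+\sum_{k\ge1}\mu_{\pm,k}\,\epsilon^k\Big).
\]
Up to normalization they are the moments of \cite{ACKM}.

\begin{lem}\label{edge}
$M_\pm=\av{(1\pm\frac q2)\phi'(q)}$ and $M'(2)=\frac13\av{(1+\frac q2)^2\phi''(q)}$.
\end{lem}
\begin{proof}
The identities are linear in $\phi$, so take $\phi=(2-p)^n$. By the beta integral,
$\av{(2+q)^a(2-q)^b}=\frac{(2a)!\,(2b)!}{a!\,b!\,(a+b)!}$. Hence both expressions for $M_+$ equal $-\binom{2n-2}{n-1}$, and both expressions for $M'(2)$ equal $\binom{2n-4}{n-2}$, where a binomial with negative lower index is $0$. Replacing $\phi(p)$ by $-\phi(-p)$ gives $M_-$.
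\end{proof}

\subsection{The Topological Recursion}

We quote the solution of Tutte's equations by topological recursion. We write it in the coordinate $v=(\zeta-1)/(\zeta+1)$, so that $p=\zeta+\zeta^{-1}=2(1+v^2)/(1-v^2)$ and the edges $p=2,-2$ lie at $v=0,\infty$. Put $w_{0,1}=0$ and $w_{0,2}=(v_1-v_2)^{-2}$. For $I=\{1,\dots,n\}$ and $2g-1+n>0$ let
\begin{multline}\label{TR}
w_{g,n+1}(v_0,v_I)=\Big(\Res_{v=0}+\Res_{v=\infty}\Big)\frac{(1-v^2)^3\,dv}{32\,v\,(v_0^2-v^2)\,M(p(v))}\Big[w_{g-1,n+2}(v,-v,v_I)\\
+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}w_{g_1,|I_1|+1}(v,v_{I_1})\,w_{g_2,|I_2|+1}(-v,v_{I_2})\Big].
\end{multline}
We call $w_{g,n}$ \emph{stable} if $2g-2+n>0$.

\begin{thm}[{\cite{EO}, \cite[Chapter 3]{Ey}}]\label{quoted}
The stable $w_{g,n}$ are symmetric Laurent polynomials in $v_1^2,\dots,v_n^2$. For small $s$ one has $e_1=-\frac1{24}\log(M_+M_-)$ and, for $g\ge2$, $e_g=C^{(g)}+F_g$, where
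\begin{equation}\label{Fg}
F_g=\frac1{2-2g}\Big(\Res_{v=0}+\Res_{v=\infty}\Big)\frac{16v^2M(p(v))}{(1-v^2)^3}\,\Psi_g(v)\,dv
\end{equation}
and $\Psi_g$ is the odd primitive of $w_{g,1}$.
\end{thm}

This is usually stated with $t_1=t_2=0$. An affine change of the matrix variable reduces the general case to that one, since it alters neither $\phi$ nor the $e_g$ with $g\ge1$. In genus $0$ we use instead the leading order of the Hirota relation \cite{Er,EW}:
\begin{equation}\label{hirota}
[s^{\mathbf n}]\log z=f(f-1)\,[s^{\mathbf n}]e_0,\qquad f=2+\tfrac12\textstyle\sum_k(k-2)n_k .
\end{equation}
Here $f$ is the number of faces.

\subsection{A Weight Estimate at Each Edge}

That $F_g$ is a polynomial in $M_\pm^{-1}$ and the $\mu_{\pm,k}$ goes back to \cite{ACKM}. We need a bound for each edge separately. Bounds of this kind are implicit in the intersection-theoretic formula of \cite{Ey14}; we give a direct proof. For a partition $\pi$ of size $|\pi|$ and length $\ell(\pi)$, write $\mu_{\pm,\pi}=\prod_i\mu_{\pm,\pi_i}$.

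\begin{prop}\label{weights}
For $g\ge2$, $F_g$ is a linear combination, with rational coefficients independent of $V$, of monomials
\begin{equation}\label{mono}
M_+^{-a}M_-^{-b}\,\mu_{+,\pi}\,\mu_{-,\pi'},\qquad a+b=2g-2,\quad2|\pi|\le3a,\quad2|\pi'|\le3b .
\end{equation}
Both inequalities are strict if $ab>0$. The combination is symmetric under $+\leftrightarrow-$.
\end{prop}

\begin{proof}
Treat the edge coefficients as indeterminates. Inverting all the variables $v,v_i$ sends $p$ to $-p$. It preserves \eqref{TR} and \eqref{Fg} when these are read as statements about the forms $w_{g,n}\,dv_1\cdots dv_n$. This gives the symmetry.

By induction, a stable $w_{g,n}$ is a rational combination of monomials
$M_+^{-a}M_-^{-b}\mu_{+,\pi}\mu_{-,\pi'}\prod v_i^{k_i}$ with $a,b\ge0$, $a+b=2g-2+n$ and all $k_i$ even. Give such a monomial the weight
\[
2|\pi|-3a+\sum_i\max(0,-k_i-1).
\]
We claim that the weight is $\le0$, and $<0$ if $ab>0$. The claim implies that $a=0$ forces all $k_i\ge0$. By symmetry it implies that $b=0$ forces all $k_i\le-2$. We prove it by induction on $2g-2+n$.

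Consider the residue at $0$ in \eqref{TR}, and give the integration variable $v$ weight $-1$. Since $p-2=4v^2/(1-v^2)$, the kernel expands into terms
$M_+^{-1}\mu_{+,\pi}\,v^{2l+2i-1}v_0^{-2i-2}$ with $l\ge|\pi|$ and $i\ge0$. These have weight $\le-1$. Substituting $\pm v$ for an argument with exponent $k$ raises the weight by $-k-\max(0,-k-1)$. This is at most $1$, and at most $0$ if $k\ge0$. The terms of $w_{0,2}(\pm v,v_i)$ have weight $1$, and $w_{0,2}(v,-v)$ has weight $2$. So the bracket has weight $\le2$, the integrand has weight $\le1$, and the coefficient of $v^{-1}$ has weight $\le0$. Suppose a resulting monomial has $b>0$. Then it involves a monomial with $b>0$ from a stable factor. That monomial either has $a>0$, and so negative weight, or has $a=0$, and so exponents $k\ge0$. In both cases the inequality becomes strict.

At $v=\infty$ the kernel and the factors $w_{0,2}$ contribute only $M_-^{-1}$, the $\mu_{-,k}$, and nonnegative powers of $v_0$ and the $v_i$. The resulting weight is the sum of the weights coming from the stable factors, less the terms $\max(0,-k-1)$ of the arguments integrated out. Hence it is $\le0$. If the result has $a>0$, so does the monomial from some stable factor. That monomial either has $b>0$, and so negative weight, or has $b=0$, and then a positive term has been removed. This proves the claim.

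Now use \eqref{Fg}. At $v=0$, the terms of $v^2M/(1-v^2)^3$ have weight $\le1$ and those of $\Psi_g$ have weight $\le0$, so the residue has weight $\le0$. Only negative powers of $v$ in $w_{g,1}$ contribute. They have $a\ge1$, and the factor $M_+$ lowers $a$ by one. Symmetrically, the residue at $\infty$ lowers $b\ge1$ by one, and it does not increase the weight. A monomial of $F_g$ with $ab>0$ comes from monomials of $w_{g,1}$ with $ab>0$, so strictness is inherited. The assertions about $\pi'$ follow by symmetry.
\end{proof}

Let $\kappa_g$ be the coefficient of $M_+^{2-2g}\mu_{+,1}^{3g-3}$ in $F_g$. In terms of the derivatives of $M$ at $\pm2$, the monomial \eqref{mono} has $M_+^{a+\ell(\pi)}$ in its denominator. We have $a+\ell(\pi)\le\frac52a\le5g-5$, with equality throughout only for the monomial just named. Thus
\begin{equation}\label{lead}
F_g=\kappa_g\frac{M'(2)^{3g-3}}{M_+^{5g-5}}+\frac{\text{a polynomial in $M_-^{-1}$ and the $M^{(k)}(\pm2)$, $k\ge0$}}{M_+^{5g-6}} .
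\end{equation}

\section{The String Equations and their Polynomials}\label{sec4}

We have $\phi(p)=z\big(\xi+p-\sum_ks_k\gamma^{k-2}(\xi+p)^{k-1}\big)$. The definitions also give
\begin{equation}\label{Y}
Y_k=(k-1)(k-2)\av{(1+\tfrac q2)^2(\xi+q)^{k-3}} .
\end{equation}
Thus $Y_1=Y_2=0$, and $Y_k$ has positive coefficients for $k\ge3$. The string equations and Lemma~\ref{edge} now read
\begin{gather}
\xi=\sum_ks_k\gamma^{k-2}S_k,\qquad1-\frac1z=\sum_ks_k\gamma^{k-2}R_k,\label{string2}\\
M_\pm=z\Big(1-\sum_ks_k\gamma^{k-2}(S_k'\pm R_k')\Big),\qquad M'(2)=-\frac z3\sum_ks_k\gamma^{k-2}Y_k .\label{Mpm}
\end{gather}

\begin{lem}
Omitting the subscript $k$, one has
\begin{gather}
(4-\xi^2)S'=2kR-(k-1)\xi S,\qquad(4-\xi^2)R'=2(k-1)S-k\xi R,\label{sys}\\
\Lambda=kU-2(1+\xi)U',\qquad(2+\xi)\Lambda=kT-(k-2)(1+\xi)S,\label{Lam}\\
(4-\xi^2)\Lambda'=(2k-6-k\xi)\Lambda-(k-2)(4+\xi)S .\label{LamODE}
\end{gather}
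\end{lem}
\begin{proof}
The definitions give $(k-1)S=\xi S'+2R'$. Integration by parts gives $\av{qF}=\av{(4-q^2)F'}$, and for $F=(\xi+q)^{k-1}$ this says $kR=2S'+\xi R'$. Solving these two relations for $S'$ and $R'$ gives \eqref{sys}. Adding them gives $(2+\xi)U'=kU-S$, from which \eqref{Lam} follows. Finally let $G=(2+\xi)\Lambda=(2-(k-2)\xi)S-k\xi R$. Differentiating and using \eqref{sys}, we find
\[
(4-\xi^2)G'=\big(2(k-2)-(k+1)\xi\big)G-(k-2)(2+\xi)(4+\xi)S .
\]
Division by $2+\xi$ yields \eqref{LamODE}.
\end{proof}

The next lemma rules out any degeneration of the poles, real or complex.

\begin{lem}\label{zeros}
Let $j\ge3$ be odd and let $\xi_0$ be a complex zero of $\Lambda=\Lambda_j$. Then $\xi_0\notin\{0,-1,\pm2,-4\}$, and none of $S_j(\xi_0)$, $T_j(\xi_0)$, $\Lambda(-\xi_0)$, $\Lambda'(\xi_0)$ is zero.
\end{lem}
\begin{proof}
Since $j-1$ is even, $S$ and $T$ are even and $S>0$ on $\mathbb R$. We have $\Lambda(0)=S(0)>0$. By \eqref{Lam},
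\[
\Lambda(-1)=jT(1)=j\av{(1-\tfrac q2)(1+q)^{j-1}}>0 .
\]
Setting $\xi=\pm2$ in \eqref{LamODE} shows that $\Lambda(\pm2)\ne0$.

The polynomial $\Lambda$ has even degree $j-1$ and leading coefficient $2-j$, so it is negative near $-\infty$. Its smallest real zero therefore has $\Lambda'\ge0$. But \eqref{LamODE} gives $\Lambda'<0$ at any zero in $(-\infty,-4)$. Hence $\Lambda<0$ on that interval. If $\Lambda(-4)=0$, then \eqref{LamODE} and its derivative give $\Lambda'(-4)=0$ and $12\Lambda''(-4)=(j-2)S(-4)>0$. This makes $\Lambda$ positive just to the left of $-4$, a contradiction.

The linear system \eqref{sys} is regular away from $\pm2$, so $S$ and $R$ do not both vanish at $\xi_0$. As $\xi_0\ne0$, neither do $S$ and $T$. By \eqref{Lam},
\begin{equation}\label{atzero}
jT(\xi_0)=(j-2)(1+\xi_0)S(\xi_0),
\end{equation}
so both are nonzero. If $\Lambda(-\xi_0)=0$, then \eqref{atzero} also holds with $1-\xi_0$ in place of $1+\xi_0$, which is impossible. Finally, $\Lambda'(\xi_0)\ne0$ by \eqref{LamODE}.
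\end{proof}

\begin{lem}\label{root}
For $\alpha\in\mathcal A$, equation \eqref{xialpha} has exactly one positive root. It depends analytically on $\alpha$, and $\chi,\Upsilon>0$.
\end{lem}
\begin{proof}
Write $U_k=\sum u_i\xi^i$, so that $S_k$ consists of the terms with $k-i$ odd. Let $\psi(i)=1-i$ for these $i$, and $\psi(i)=-i$ for the others. For $\xi>0$, $L_k$ is the mean of $\psi$ under the distribution on $\{0,\dots,k-1\}$ proportional to $u_i\xi^i$. Hence $\xi L_k'$ is the covariance of $\psi(i)$ and $i$. The function $\psi$ is nonincreasing, and it is nonconstant if $k\ge3$. So $L_k'\le0$, strictly if $k\ge3$.

Since $\fe>1$, the set $K$ contains some $k\ge3$. Therefore $\sum\alpha_kL_k$ has negative derivative, and $\Upsilon>0$. The limits of $\sum\alpha_kL_k$ at $0$ and $\infty$ are $\sum_{k\text{ odd}}\alpha_k>0$ and $2-2\fe<0$.
\end{proof}

\section{Determining $e_g$}\label{sec5}

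In this section and the next, $V$ is the $j$-regular potential. The following equation plays for us the part that the unwinding identity plays in \cite{EW}.

\begin{lem}
The polynomial $M$ satisfies
\begin{equation}\label{ODE}
(p+\xi)(p^2-4)M'+\big(p(p+\xi)-(j-1)(p^2-4)\big)M=2j-Z(p^2+\xi p-2).
\end{equation}
\end{lem}
\begin{proof}
The operator $(p+\xi)\partial_p-(j-1)$ sends $\phi$ to $-Z(p+\xi)$. Apply it to \eqref{infty} and multiply by $\sqrt{p^2-4}$. The left side becomes the left side of \eqref{ODE}, which is a polynomial. The right side becomes
\[
\big(p-2p^{-1}+O(p^{-3})\big)\big(-Z(p+\xi)+2jp^{-1}+O(p^{-2})\big),
\]
whose polynomial part is the right side of \eqref{ODE}.
\end{proof}

\begin{lem}\label{PQ}
There are polynomials $P_k,Q_k\in\mathbb Q[j,\xi]$ such that
\[
M_\pm=\frac{D_\pm}{2\pm\xi},\qquad(2\pm\xi)^k\mu_{\pm,k}=P_k(j,\pm\xi)+Q_k(j,\pm\xi)\frac Z{D_\pm}.
\]
The degrees of $P_k$ in $j$ and in $\xi$ are at most $k$. Those of $Q_k$ are at most $k-1$ and $k+1$ respectively. Also $Q_1=-\frac16(2+\xi)(4+\xi)$.
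\end{lem}
\begin{proof}
Put $p=2+\epsilon$ and $\sigma=2+\xi$ in \eqref{ODE}. The constant term gives $\sigma M_+=D_+$. Let $X_k=\sigma^k\mu_{+,k}$, with $X_0=1$ and $X_{-1}=0$. For $k\ge1$ the coefficient of $\epsilon^k$ gives
\[
(4k+2)X_k=\big(4j-2-(\sigma+4)k\big)X_{k-1}+\sigma(j-k)X_{k-2}-\frac Z{D_+}\big(\sigma(\sigma+2)\delta_{k,1}+\sigma^2\delta_{k,2}\big).
\]
The assertions at $p=2$ follow by induction. Equation \eqref{ODE} is invariant under $(p,\xi)\mapsto(-p,-\xi)$, which gives those at $p=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Insert Lemma~\ref{PQ} into a monomial $M_+^{-a'}M_-^{-b'}\mu_{+,\pi}\mu_{-,\pi'}$ of $F_g$ and expand. A term containing $l$ factors $Q_k$ has the form
\[
(2+\xi)^{a'-|\pi|}(2-\xi)^{b'-|\pi'|}\;W(j,\xi)\,\frac{Z^l}{D_+^aD_-^b},\qquad a+b=2g-2+l,
\]
where $W$ is a polynomial. By Proposition~\ref{weights}, $l\le|\pi|+|\pi'|\le3g-3$. By Lemma~\ref{PQ}, $\deg_jW\le3g-3-l$ and $\deg_\xi W\le|\pi|+|\pi'|+l$. Also $|\pi|-a'\le a'/2\le g-1$, and likewise for $\pi'$, so multiplication by $(4-\xi^2)^{g-1}$ clears the negative powers of $2\pm\xi$. This proves \eqref{uniform} and the degree bounds. The symmetry is that of $F_g$.

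Now let $j=2\nu$ and $\delta=\nu-(\nu-1)z$. Then $\xi=0$, $D_\pm=2\delta$ and $Z/D_\pm=\nu/\delta-1$. The term above is $\delta^{2-2g}(\nu/\delta-1)^l$ times a polynomial in $\nu$ of degree at most $3g-3-l$. This gives the form \eqref{even}, with the stated degree and divisibility.

The power $\delta^{5-5g}$ requires $\ell(\pi)+\ell(\pi')=3g-3$. By the strict inequalities in Proposition~\ref{weights}, only the two monomials $M_\pm^{2-2g}\mu_{\pm,1}^{3g-3}$ qualify. Hence
\[
c^{(g)}_{3g-3}(\nu)=2\kappa_g(-2\nu/3)^{3g-3}.
\]
To find $\kappa_g$, take $\nu=2$. Then $z=1+3sz^2$, so $1/\delta=\frac12\big(1+(1-12s)^{-1/2}\big)$. The number of rooted four-valent $g$-maps with $n$ vertices is $4n[s^n]e_g$. It is known to be asymptotic to $4^g\,\ft_g\,n^{5(g-1)/2}12^n$ \cite{Gao,Ch}. Comparison gives $c^{(g)}_{3g-3}(2)=128^{g-1}\beta_g$. Therefore
\begin{equation}\label{kappa}
\kappa_g=\tfrac12(-54)^{g-1}\beta_g,
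\end{equation}
and $c^{(g)}_{3g-3}(\nu)=\beta_g(16\nu^3)^{g-1}$.
\end{proof}

\section{The Case of Odd Valence}\label{sec6}

We need a standard fact about the existence of maps.

\begin{lem}\label{exist}
Given $m$ positive integers with sum $2E$, where $E-m+1\ge2g$, there is a $g$-map with these valences.
\end{lem}
\begin{proof}
Since $E\ge m-1$, there is a plane tree on the $m$ vertices whose valences do not exceed the given ones. Attach the remaining $2(E-m+1)$ half-edges, and read them in cyclic order around the tree. Join the first $4g$ in $g$ consecutive blocks with the pattern $abab$, and the rest in adjacent pairs. Contracting the tree leaves a one-vertex map of genus $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We omit the subscript $j$. By \eqref{string2} and \eqref{Mpm}, $s\gamma^{j-2}=\xi/S$, $z=S/T$ and
\begin{equation}\label{phi}
\phi(p)=\frac{(\xi+p)\,S(\xi)-\xi\,(\xi+p)^{j-1}}{T(\xi)},\qquad M_\pm=\frac{\Lambda(\pm\xi)}{T(\xi)} .
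\end{equation}
Thus $TM$ is a polynomial in $(\xi,p)$, invariant under $(\xi,p)\mapsto(-\xi,-p)$. It follows that $\Lambda\mu_{+,k}\in\mathbb Q[\xi]$ and $\mu_{-,k}(\xi)=\mu_{+,k}(-\xi)$. Each monomial \eqref{mono} is therefore $T^{2g-2}$ times a polynomial, divided by $\Lambda(\xi)^{a+\ell(\pi)}\Lambda(-\xi)^{b+\ell(\pi')}$. Both exponents are at most $5g-5$, and $F_g$ is even in $\xi$ by symmetry. This proves \eqref{odd}, apart from the degree of $N_{g,j}$.

(i) By Lemma~\ref{zeros}, the $2\nu$ zeros of $\Lambda$ have distinct nonzero squares. At such a zero $\xi_0$ the coefficients of $M$ are finite, $M_-\ne0$, $D_+=0$ and $Z=j/(1+\xi_0)$. Put
\[
\theta=\frac{j(4+\xi_0)}{(1+\xi_0)(2+\xi_0)},
\]
which is finite and nonzero by the same lemma. The value of $Q_1$ in Lemma~\ref{PQ} gives $M'(2)=-\theta/6$ at $\xi_0$. Equation \eqref{LamODE} gives $M_+\sim\theta(\xi_0-\xi)/(2-\xi_0)$. Now \eqref{top} follows from \eqref{lead} and \eqref{kappa}.

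(ii) We have $y=S(0)^2s^2+O(s^4)$. A $j$-regular $g$-map has an even number $2n$ of vertices, and it has $2-2g+(j-2)n$ faces. So $(j-2)n\ge2g-1$ is necessary for its existence. By Lemma~\ref{exist} it is also sufficient.

(iii) For large $\xi$, regard the polynomial $\phi$ in \eqref{phi} as the derivative of a new potential,
\[
\widetilde V'(p)=\phi(p)=p+\sum_{k=1}^j\tilde t_k\,p^{k-1}.
\]
As $\xi\to\infty$ we have $S=\xi^{j-1}(1+O(\xi^{-2}))$ and $T=(2-j)\xi^{j-1}(1+O(\xi^{-2}))$. Hence $\tilde t_1=O(\xi^{-1})$, $\tilde t_2=O(\xi^{-2})$, and $\tilde t_k=O(\xi^{2-k})$ for $k\ge3$. So all $\tilde t_k$ tend to $0$, and $\tilde t_k=O(\xi^{2-k})$ for every $k$.

The identities $\av\phi=0$ and $\av{q\phi}=2$ hold for all $\xi$. Thus $\tilde h=0$, $\tilde\gamma=1$ is the solution of the string equations for $\widetilde V$, and $\widetilde V$ has the same polynomial $M$. By Theorem~\ref{quoted}, near $\xi=\infty$ the rational function \eqref{odd} equals the convergent series \eqref{eg} for $\widetilde V$. A $g$-map with $f\ge1$ faces has
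\[
\sum_v(\deg v-2)=2(f+2g-2)\ge4g-2 .
\]
So every term of this series, and hence its sum, vanishes at $\xi=\infty$ to order at least $4g-2$. This is (iii).

In particular the fraction in \eqref{odd} tends to $-C^{(g)}\ne0$ at infinity. Therefore $\deg N_{g,j}=2\nu(5g-5)-\nu(2g-2)=8\nu(g-1)$.
\end{proof}

\begin{rem}
For $j=3$ one has $T_3=2-y$ and $\Lambda_3=2-2\xi-\xi^2$. The known formula \cite{Er,EW} is
\[
e_2=\frac{y^3(2800-4240y+2712y^2-1060y^3+175y^4)}{30\,(4-8y+y^2)^5}.
\]
It has triple zeros at $0$ and $\infty$, and it equals $C^{(2)}=1/240$ at $y=2$, as the theorem requires.
\end{rem}

\section{The Case of Mixed Valence}\label{sec7}

We follow the usual route to a local limit theorem for a positive algebraic system \cite{BR,Dr}. What is particular here is that the critical point and the Hessian can be found explicitly for every $\alpha\in\mathcal A$.

The string equations say that $(h,z)$ is a fixed point of $\Phi=(A,1+B)$, where
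\[
A=\sum_{k\in K}s_k[\zeta^0](\zeta+h+z/\zeta)^{k-1},\qquad B=\sum_{k\in K}s_k[\zeta^{-1}](\zeta+h+z/\zeta)^{k-1}.
\]
These are polynomials in $s,h,z$ with nonnegative coefficients, and $z$ divides $B$. The Jacobian of $\Phi$ in $(h,z)$ is
\[
\mathsf J=\begin{pmatrix}A_h&A_z\\zA_z&A_h\end{pmatrix}.
\]
By \eqref{Mpm} its eigenvalues are $A_h\pm\gamma A_z=1-M_\pm/z$. The left and right eigenvectors for the upper sign are $\mathbf l=(\gamma,1)$ and $\mathbf r=(1,\gamma)^T$.

\subsection{The Critical Point}

Fix $\alpha\in\mathcal A$ and let $\xi$ be the root from Lemma~\ref{root}. Define
\begin{equation}\label{crit}
c=\frac{\fe}{1+\xi},\qquad z_*=\gamma_*^2=\frac c{\fe-1},\qquad h_*=\xi\gamma_*,\qquad s_k^*=\frac{\alpha_k}{c\,\gamma_*^{k-2}\,U_k(\xi)} .
\end{equation}
By \eqref{xialpha} and \eqref{Lam}, $\sum\alpha_kU_k'/U_k=c$. By the definition of $\Lambda_k$ it follows that $\sum\alpha_kS_k/U_k=c\xi$, and so $\sum\alpha_kR_k/U_k=1-c\xi$. These three relations say that \eqref{crit} solves \eqref{string2} with $M_+=0$. At this point
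\begin{equation}\label{fold}
\mathbf l\,s_k\partial_{s_k}\Phi=\frac{\alpha_k}{\fe-1},\qquad
\mathbf l\,\partial_{\mathbf r}^2\Phi=\frac{2\Upsilon}c,\qquad
M'(2)=-\frac{\Upsilon}{3(\fe-1)},\qquad M_-=2\gamma_*^3A_z>0 .
\end{equation}
For the first two formulas, replace $\zeta$ by $\gamma_*\zeta$. The first quantity becomes $s_k^*\gamma_*^kU_k$. The second becomes
\[
\sum_ks_k^*\gamma_*^{k-2}(k-1)(k-2)\,[\zeta^0](1+\zeta)(1+\zeta^{-1})^2(\xi+\zeta+\zeta^{-1})^{k-3},
\]
which equals $2\sum s_k^*\gamma_*^{k-2}Y_k$ by \eqref{Y}.

\begin{lem}\label{domain}
The series $h$ and $z$ converge on the closed polydisc $|s_k|\le s_k^*$, and take the values $h_*$ and $z_*$ at $s^*$. The functions $\log z$ and $e_g$, $g\ge1$, extend holomorphically near every point of the polydisc other than $s^*$ and $\bar s^*=((-1)^ks_k^*)_k$.
\end{lem}
\begin{proof}
The iterates of $\Phi$ starting from $(0,1)$ increase coefficientwise to $(h,z)$. At $s^*$ they are bounded by the fixed point $(h_*,z_*)$. This gives convergence, and shows that $\mathbf d=(h_*-h(s^*),\,z_*-z(s^*))^T\ge0$.

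Let $\mathsf J_*$ be the Jacobian at $(h_*,z_*)$, and let $\bar{\mathsf J}$ be its mean over the segment joining the two fixed points. Then $\bar{\mathsf J}\le\mathsf J_*$ entrywise and $\bar{\mathsf J}\mathbf d=\mathbf d$. Since $\mathbf l\,\mathsf J_*=\mathbf l$, we get $\mathbf l(\mathsf J_*-\bar{\mathsf J})\mathbf d=0$. By positivity $\mathsf J_*\mathbf d=\bar{\mathsf J}\mathbf d=\mathbf d$, so $\mathbf d$ is a multiple of $\mathbf r$. If $\mathbf d\ne0$, then $\mathbf l\,\partial_{\mathbf r}^2\Phi>0$ gives $\mathbf l(\mathsf J_*-\bar{\mathsf J})\mathbf d>0$. Hence $\mathbf d=0$.

Let $s$ lie in the polydisc. Then $z\ne0$, because $z=1+B$ and $z$ divides $B$. If $|z|<z_*$, then $|A_h|+|z|^{1/2}|A_z|<1$. So $M_\pm\ne0$, the implicit function theorem continues $h$ and $z$, and Theorem~\ref{quoted} and Proposition~\ref{weights} continue $e_g$.

Suppose instead that $|z|=z_*$. The series $z$ has nonnegative coefficients and constant term $1$. Hence $s^{\mathbf n}=(s^*)^{\mathbf n}$ for every monomial that occurs in it. By \eqref{hirota} and Lemma~\ref{exist}, these include all $\mathbf n\ge0$ for which $\sum(k-2)n_k$ is even and nonnegative. As $K$ contains some $k\ge3$, such vectors generate the lattice $\{\mathbf n\in\mathbb Z^K:\sum kn_k\text{ even}\}$, which has index two. So $s$ is $s^*$ or $\bar s^*$.
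\end{proof}

\subsection{Extraction of Coefficients}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $k_0\in K$ and write $s_k=u\,s_k^*e^{\eta_k}$ with $\eta_{k_0}=0$, so that $u$ marks vertices. All the data below depend continuously on $\alpha$, and the estimates are locally uniform in $\alpha$.

At the critical point $I-\mathsf J$ has corank one. By \eqref{fold}, $\mathbf l\,\partial_u\Phi$ and $\mathbf l\,\partial^2_{\mathbf r}\Phi$ are nonzero. Eliminate one unknown by the implicit function theorem and apply Weierstrass preparation to the remaining equation, as in \cite[\S2.2]{Dr}. This shows that the solutions branch along a hypersurface $u=\rho(\eta)$, and that $(h,z)$ is a holomorphic function of $\eta$ and $\epsilon=\sqrt{1-u/\rho(\eta)}$. Applying $\mathbf l$ to the fixed point equation and using \eqref{fold}, we find
\begin{equation}\label{grad}
\rho(0)=1,\qquad-\partial_{\eta_k}\log\rho(0)=\alpha_k,
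\end{equation}
and, at $\eta=0$,
\[
(h,z)^T=(h_*,z_*)^T-\gamma_*\Upsilon^{-1/2}\epsilon\,\mathbf r+O(\epsilon^2).
\]
The sign is fixed by the fact that $h$ and $z$ increase with $u$.

The function $M_+$ vanishes identically on $\epsilon=0$, because $\det(I-\mathsf J)$ does and $M_-\neq0$. The derivative of the eigenvalue $1-M_+/z$ along $\mathbf r$ is $\mathbf l\,\partial_{\mathbf r}^2\Phi/(\mathbf l\,\mathbf r)=\Upsilon/(c\gamma_*)$. Hence, at $\eta=0$,
\[
M_+=\frac{\sqrt\Upsilon}{\fe-1}\,\epsilon+O(\epsilon^2),\qquad\log z=\log z_*-\frac\epsilon{\sqrt\Upsilon}+O(\epsilon^2).
\]
It follows that $e_1+\frac1{24}\log\epsilon$ is holomorphic in $(\epsilon,\eta)$. For $g\ge2$, by \eqref{lead}, \eqref{kappa} and \eqref{fold}, the function $\epsilon^{5g-5}e_g$ is holomorphic, with value $\frac12\beta_g\Theta^{(g-1)/2}$ at the origin.

Let $g\ge1$. Cauchy's formula, with $\eta=i\vartheta$, gives
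\[
(s^*)^{\mathbf n}[s^{\mathbf n}]e_g=(2\pi)^{1-|K|}\int_{[-\pi,\pi]^{|K|-1}}e^{-i\mathbf n\cdot\vartheta}\,[u^m]e_g\;d\vartheta .
\]
By Lemma~\ref{domain}, the contour in $u$ can be pushed outside the unit circle except near $s^*$ and $\bar s^*$. All other points therefore contribute an exponentially small amount. The two singular points contribute equally, since $e_g$ and $s^{\mathbf n}$ are both invariant under $s_k\mapsto(-1)^ks_k$. By uniform singularity analysis \cite[Chapters VI and IX]{FS}, for small $\vartheta$ the contribution of $u=\rho(i\vartheta)$ to $[u^m]e_g$ is
\begin{equation}\label{transfer}
\tfrac12\,\ft_g\,\Theta^{(g-1)/2}\,m^{(5g-7)/2}\,\rho(i\vartheta)^{-m}\big(1+O(|\vartheta|)+O(m^{-1/2})\big).
\end{equation}
For $g=0$ we apply the same argument to $\log z$, which gives the prefactor $m^{-3/2}/(2\sqrt{\pi\Upsilon})$. By \eqref{hirota} we must then divide by $f(f-1)=(\fe-1)^2m^2(1+O(1/m))$. The result is again \eqref{transfer}.

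It remains to find the Hessian $H$ of $-\log\rho$ at $0$. As $\alpha$ varies, $s^*(\alpha)$ moves on the branching hypersurface. By \eqref{grad}, applied at each such point, the gradient of $-\log\rho$ at $s^*(\alpha)$ is $\alpha$. Therefore $H$ is invertible, and $H^{-1}$ is the matrix of the quadratic form $\sum_kd\alpha_k\,d\log s_k^*$ on the space $\sum d\alpha_k=0$, in the coordinates $(d\alpha_k)_{k\ne k_0}$. By \eqref{crit} and \eqref{Lam}, up to a term independent of $k$,
\[
d\log s_k^*=\frac{d\alpha_k}{\alpha_k}+\frac k2\,\frac{d\fe}{\fe(\fe-1)}+L_k\,\frac{d\xi}{2(1+\xi)} .
\]
Differentiating \eqref{xialpha} gives $\frac{d\xi}{2(1+\xi)}=\chi^{-1}\sum L_k\,d\alpha_k$. So the quadratic form is
\[
\sum_k\frac{d\alpha_k^2}{\alpha_k}+\frac{\big(\sum_k\frac k2\,d\alpha_k\big)^2}{\fe(\fe-1)}+\frac{\big(\sum_kL_k\,d\alpha_k\big)^2}\chi ,
\]
which is positive definite. Its first summand has determinant $1/\prod\alpha_k$, and the inverse of that summand is the covariance form of the distribution $\alpha$. Under this distribution $k/2$ has variance $\fz-\fe^2$ and $L_k$ has mean zero. The determinant formula for a rank two perturbation gives $\det H^{-1}=\Delta/\prod\alpha_k$. In particular $\Delta>0$.

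We now have
\[
e^{-i\mathbf n\cdot\vartheta}\rho(i\vartheta)^{-m}=\exp\big(-\tfrac m2\vartheta^TH\vartheta+O(m|\vartheta|^3)\big).
\]
By Laplace's method, integration over $\vartheta$ produces the factor $(2\pi m)^{(1-|K|)/2}(\Delta/\prod\alpha_k)^{1/2}$, with relative error $O(m^{-1/2})$. By Stirling's formula this equals $\sqrt\Delta\;m!\prod_k(\alpha_k^{n_k}/n_k!)$ to the same accuracy. Finally, \eqref{crit} gives $\prod_k(k\alpha_k/s_k^*)^{n_k}=e^{m\Omega}$, and \eqref{asym} follows.
\end{proof}

\section{Concluding Remarks}

\subsection{The Conjectured Constants}\label{counter}

Take $K=\{1,2,3\}$. Then $L_1=1$, $L_2=0$, $L_3=4/U_3-1$ and $Y_3=3$. Equation \eqref{xialpha} gives $\alpha_3/U_3=(\fe-1)/2$, so
\[
\Theta=6(\fe-1)^5 .
\]
Since $\fz\ge\fe^2$, the value in \eqref{BGH} is at least $8\fe(\fe-1)^5$, which is strictly larger. Now $\Theta$ is determined by the limit of $m^{-5/2}\mathcal N_{g+1}/\mathcal N_g$, and this limit does not depend on $\Omega$ or on how $\alpha m$ is rounded. So the constants in \cite[Conjecture~1]{BGH} are incorrect for every $\alpha\in\mathcal A$ when $K=\{1,2,3\}$.

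This example has an independent check. For $g\ge1$, an affine change of variable turns $e_g(s_1,s_2,s_3)$ into the trivalent series evaluated at $s_3\big((1-s_2)^2-4s_1s_3\big)^{-3/4}$. Hence $\mathcal N_{g+1}/\mathcal N_g$ equals the same ratio for trivalent maps with $2n=n_3-n_1=2(\fe-1)m$ vertices. The number of rooted trivalent $g$-maps with $2n$ vertices is asymptotic to $3\,\ft_g(6n^5)^{(g-1)/2}(12\sqrt3)^n$ \cite{BGR}. This gives the same $\Theta$.

\subsection{Remaining Questions}

Theorem~\ref{B} gives the exact order of $e_g$ at its poles and at $y=0$. It gives only lower bounds for the order of $e_g$ at $y=\infty$ and for the order of $e_g-C^{(g)}$ at the zeros of $T_j$. We have not shown that these bounds are attained for every $g$ and $j$. The second question is the odd counterpart of asking whether $c_0^{(g)}(\nu)$ in \eqref{even} can vanish at an integer $\nu\ge2$.

\end{document}
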